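\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\can}{g_{\mathrm{can}}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\mx}{\operatorname{max}_\eta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}

\title{Open manifolds of every finite homotopy type with non-negative radial
curvature and closed manifolds of every fundamental group with positive
radial curvature\footnote{Mathematics Subject Classification (2020): 53C20,
53C21, 53C22.}}
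\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We will prove that, for every compact connected manifold $V$ and all large
$k$, the open manifold $\Int V\times\R^k$ has a complete metric of
non-negative radial curvature, and the closed manifold
$\partial(V\times D^{k+1})$ has a metric of positive radial curvature. The
first result is a stable converse to the finiteness theorem of Tanaka and
Kondo. By the second, every finitely presented group is the fundamental group
of a closed manifold of positive radial curvature. We will also show that the
extra dimensions are necessary, by bounding the number of generators of the
fundamental group in terms of the dimension.
\end{abstract}

\section{Introduction}

Radial curvature geometry asks how much of comparison geometry survives when
the sectional curvature is bounded only along the minimal geodesics from one
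point. Its reference spaces are the model surfaces of revolution
$(\R^2,dt^2+f(t)^2d\theta^2)$, with Gauss curvature $G=-f''/f$ and total
curvature $2\pi\int_0^\infty Gf\,dt$.

Let $M$ be a complete connected Riemannian manifold and $p\in M$. The
\emph{radial curvature} at $p$ is bounded from below by that of the model if,
for every unit speed minimal geodesic $\gamma$ from $p$, every plane
containing $\gamma'(t)$ has sectional curvature at least $G(t)$. If all these
sectional curvatures are non-negative (positive), we say that $(M,p)$ has
\emph{non-negative (positive) radial curvature}. The non-negative case is that
of the Euclidean plane, whose total curvature is zero.

Continuing \cite{KT}, Tanaka and Kondo proved the following finiteness theorem.

\begin{theorem}[{\cite[Theorem 1.3]{TK}}]\label{TK}
Suppose that the radial curvature of a complete non-compact manifold $(M,p)$
is bounded from below by that of a non-compact model surface whose total
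curvature is finite and less than $2\pi$. Then $M$ is homeomorphic to the
interior of a compact manifold with boundary.
\end{theorem}

Many other classical results have radial versions. These include Toponogov's
theorem \cite{Ma,KT}, bounds on the number of ends \cite{Ma,KO,KS}, and the
radius and volume sphere theorems \cite{Mr,KO}. They leave open which
topological types actually occur. Under non-negative sectional curvature the
list is very restricted: an open manifold is a vector bundle over its soul,
and the fundamental group is virtually abelian \cite{CG}.

In this article we will answer the question stably. Everything allowed by
Theorem \ref{TK} occurs, already for the Euclidean model.

\begin{theorem}\label{main}
Let $V$ be a compact connected smooth manifold, with or without boundary.
There is $k_0$ such that the following hold for every $k\ge k_0$.
\begin{enumerate}
\item[\rm(A)] $\Int V\times\R^k$ admits a complete metric of non-negative
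radial curvature.
\item[\rm(B)] $\partial(V\times D^{k+1})$, with corners rounded, admits a
metric of positive radial curvature. In particular, $V\times S^k$ does if $V$
is closed.
\end{enumerate}
\end{theorem}

Taking for $V$ a regular neighbourhood of a finite complex in Euclidean space,
and recalling that compact manifolds have finite homotopy type, we obtain two
corollaries.

\begin{corollary}
A connected CW complex is homotopy equivalent to a manifold satisfying the
assumptions of Theorem \ref{TK} if and only if it is homotopy equivalent to a
finite complex. The model may always be taken to be the Euclidean plane.
\end{corollary}

\begin{corollary}
A group is the fundamental group of a closed manifold of positive radial
curvature if and only if it is finitely presented.
\end{corollary}

Thus the soul theorem, Synge's theorem and Myers' finiteness theorem for
fundamental groups have no radial versions. In a fixed dimension, on the other
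hand, radial curvature does restrict the fundamental group.

\begin{theorem}\label{gen}
There is a universal constant $C$ such that the fundamental group of a
complete $n$-manifold of non-negative radial curvature is generated by at most
$C^n$ elements.
\end{theorem}

\begin{remark}
By Theorem \ref{gen}, $k_0$ cannot be bounded in terms of $\dim V$, even for
closed surfaces. We do not give an upper estimate for $k_0$.
\end{remark}

The proof of Theorem \ref{main} runs as follows. We construct a metric and a
small convex ball $\Omega$ whose normal geodesics run in flat local factors,
apart from one region of non-negative curvature. Such a ball can be replaced
by a distance ball of non-negative radial curvature, provided that its third
fundamental form is smaller than the unit round metric. This inequality is the
main difficulty. It requires a tube of radius about $\pi/4$ around a given
manifold in a unit sphere, and at finitely many places the radius has to
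exceed $\pi/4$.

We borrow several ideas. Changing the metric on a ball to make it a distance
ball goes back to Weinstein \cite{We}. The flat factors come from a smooth
version of Edelsbrunner's mixed complex \cite{E}. The tube is obtained from a
barycentre map in the manner of Besson, Courtois and Gallot \cite{BCG}; for
wide tubes in high codimension see also Gromov \cite{G2}.

\section{Proof of Theorem \ref{gen}}

Let $\Gamma$ be the deck group of the universal cover of $M$, and let $\hat p$
be a lift of $p$. Put $r=\dist(\Gamma\hat p,\cdot)$ and $u=r^2/2$. By Hessian
comparison, $u''\le1$ in the barrier sense along unit speed geodesics. Let
$D(x)$ be the set of initial directions of the minimal geodesics from $x$ to
$\Gamma\hat p$. Then
\begin{equation}\label{hinge}
r(\exp_xw)\le|w-r(x)v|\qquad\text{for all }v\in D(x).
\end{equation}

We use Gromov's short basis \cite{G1}. Thus $g_j$ minimizes
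$2r_j=\dist(\hat p,g_j\hat p)$ outside
$\Gamma_{j-1}=\langle g_1,\dots,g_{j-1}\rangle$. Orbit points in different left
cosets of $\Gamma_{j-1}$ are at least $2r_j$ apart. Hence the midpoint $m_j$ of
a segment from $\hat p$ to $g_j\hat p$ satisfies $r(m_j)=r_j$, and $D(m_j)$
contains two opposite vectors. By \eqref{hinge},
\begin{equation}\label{crit}
r^2\le r_j^2+\dist(\Gamma m_j,\cdot)^2 .
\end{equation}
Let $i<j$, and let $\alpha$ be the angle at $\hat p$ between the two segments.
By a packing argument it suffices to bound $\alpha$ from below by a universal
constant. Suppose that $\alpha$ is small, and scale so that $r_j=1$.

The hinge theorem at $p$ \cite{Ma} bounds the distance between the ends of two
minimal geodesics from $p$ by its Euclidean value. So, after moving $m_i$ by a
deck transformation, $l=\dist(m_i,m_j)$ satisfies
$l^2\le r_i^2+1-2r_i\cos\alpha$. By \eqref{crit}, $1\le r_i^2+l^2$. Hence
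$\cos\alpha\le r_i\le1$ and $l\le2\alpha$.

On a segment from $m_i$ to $m_j$ we have $u\ge r_i^2/2-l^2/8$. Apply to it the
gradient flow of $u$ for time $1/2$. This flow is continuous and fixes both end
points, and $e^{-t}|\nabla u|$ is non-increasing along its trajectories (see
\cite{P}). If $u$ increases by $\Delta$ along one of these trajectories, its
length is at most $\sqrt{\Delta/2}$. Then \eqref{crit} at $m_i$ gives
$\Delta\le9l^2/8+\Delta/2$. We obtain a path from $m_i$ to $m_j$ on which
$r=1+O(\alpha^2)$ and $|\nabla u|=O(\alpha)$. The latter means that the convex
hull of $D(x)$ comes within $O(\alpha)$ of the origin.

Label each $v\in D(x)$ by the left coset of $\Gamma_{j-1}$ to which it leads.
By \eqref{hinge}, $\exp_x$ maps the open unit ball about $r(x)v$ into
$\{r<1\}$. Each component of this set contains orbit points of only one coset.
So vectors with different labels satisfy $r(x)|v-v'|\ge2$. Consequently, at a
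point of the path where two labels occur, $D(x)$ consists of two almost
opposite clusters of diameter $O(\alpha)$, each with its own label.

The set of such points is closed. It is also open in the path, because the
bound on $|\nabla u|$ forces both clusters to persist. It contains $m_j$, hence
also $m_i$. But $D(m_i)$ contains two opposite vectors with the same label,
since $g_i\in\Gamma_{j-1}$. This is a contradiction. \qed

\section{Fundamental Lemmas}

We write $\can$ for the metric of the unit sphere $S^d$. Principal curvatures
are signed so that the boundary of a Euclidean ball has positive ones.

\begin{lemma}[Filling Lemma]\label{fill}
Let $Y$ be a complete Riemannian manifold with boundary $S^d$. Suppose that the
sectional curvature is non-negative (positive) on all planes tangent to
geodesics which realize the distance from $\partial Y$. Suppose also that, for
some $t_0>0$, the metric of $\partial Y$ is less than $t_0^2\can$, and that its
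principal curvatures, with $Y$ as the exterior, are less than $1/t_0$. Then
$Y\cup D^{d+1}$ has a complete metric of non-negative (positive) radial
curvature at the centre of $D^{d+1}$.
\end{lemma}

\begin{proof}
Near $\partial Y$ write the metric as $dt^2+t^2h(s)$, where $t\ge t_0$ and
$s=1/t\le s_0:=1/t_0$. A dot denotes $d/ds$. By the Riccati equation, the
radial curvature form is $t^{-2}\mathcal R(h)$, where
\[
\mathcal R(h)=-\tfrac12\ddot h+\tfrac14\dot h\,h^{-1}\dot h,\qquad
\mathcal R(h\circ\sigma)=\dot\sigma^2\,\mathcal R(h)-\tfrac12\ddot\sigma\,\dot h .
\]
The assumptions say that $h(s_0)<\can$ and $\dot h(s_0)>0$. So $h$ extends
smoothly up to some $s_1>s_0$, with $\dot h>0$ and $h(s)=(1-s_1+s)\can$ near
$s_1$. Choose $C>0$ with $\mathcal R(h)+\frac C2\dot h\ge0$ on this path.

We reparametrize by a concave increasing function $\sigma$. Let $\sigma(s)=s$
until shortly before $s_0$. Then let $\ddot\sigma$ drop below $-C$, so quickly
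that $\dot\sigma>0$ and $\sigma<s_0$ still hold. From there on keep
$(e^{C\sigma})''<0$, and arrange that $\sigma=s_1-s^{-2}$ for large $s$. In the
first stage the curvature keeps its sign, and in the second it is positive.
Near $t=0$ the new metric is $dt^2+t^2(1-t^2)\can$, which is smooth and
positively curved at the centre. Every minimal geodesic from the centre is a
$t$-line followed by a geodesic realizing the distance from the boundary.
\end{proof}

In the rest of this section, $(P,g_P)$ is a closed Riemannian manifold of
positive dimension, not necessarily connected, such that
\begin{equation}\label{large}
\sec\le1/16,\qquad \operatorname{inj}\ge2\pi .
\end{equation}
Let $\beta$ be the convolution of $\cos(\min\{|t|,\pi\})$ with a narrow even
mollifier. Then $\beta''+\beta\le0$ and $\beta'^2+\beta^2\le1$. Moreover
$\beta$ is non-increasing on $[0,\infty)$, equals $-1$ on $[4,\infty)$, and
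equals $c_\beta\cos t$ on $[0,3]$, where $c_\beta<1$ is as close to $1$ as we
wish. For a probability measure $\mu$ on $P$ put
$b_\mu=\int\beta(\dist(\cdot,\xi'))\,d\mu(\xi')$. We call $\mu$
\emph{balanced} at $\xi$ if $\nabla b_\mu(\xi)=0$.

\begin{lemma}\label{bary}
The function $b_\mu$ is smooth and satisfies $b_\mu^2+|\nabla b_\mu|^2\le1$ and
$\Hess b_\mu\le-b_\mu g_P$. It has at most one critical point with a positive
value.
\end{lemma}

\begin{proof}
At distance $t\le4$, the tangential eigenvalues of the Hessian of a distance
function are at least $\frac14\cot\frac t4$. This is positive, and it is at
least $\cot t$ for $t\le\pi/2$. The inequalities follow.

Let $\xi\ne\xi'$ be critical points with positive values, at distance $t$. If
$t\le\pi$, Sturm comparison gives
$b_\mu(\xi')\le b_\mu(\xi)\cos t<b_\mu(\xi)$, and the same with the points
exchanged. If $t>\pi$, then $b_\mu(\xi)+b_\mu(\xi')\le0$, because
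$\beta\le c_\beta\cos(\min\{\cdot,\pi\})$. Both are impossible.
\end{proof}

By a \emph{tube} around a submanifold of the equator of $S^d$ we mean a closed
tubular neighbourhood which is equivariant for the reflection in the equator.
We write $\xi$ for its projection and $|n|\le1$ for its fibre norm.

\begin{lemma}[Tube Lemma]\label{tube}
For $\alpha\in(0,1/2)$ and $m\ge1$ there is $\delta>0$ with the following
property. Let $P$ satisfy \eqref{large}, and let $Q\subset P$ have at most $m$
points. Then for all large $d$ there are an embedding of $P$ in the equator of
$S^d$, a tube $T$ around it, and a smooth function
\[
\vt_1>\tfrac\pi4+3\delta-\alpha\min\{1,\dist(\cdot,Q)\}
\]
on $P$, such that $\vt:=\vt_1(\xi)-(\vt_1(\xi)-\delta)|n|^2$ satisfies
\begin{equation}\label{cone}
(1+\delta)\,(d\vt^2+\vt^2\,\xi^*g_P)\le\can\quad\text{on }T .
\end{equation}
\end{lemma}

It is essential that $\delta$ does not depend on $P$.

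\begin{proof}
\emph{Step 1: the definition.} Put $\lambda=\alpha^2/16$. Fix a smooth convex
non-increasing function $\gamma_0$ on $[0,\infty)$ with $\gamma_0(0)=1$ and
$\gamma_0=0$ on $[\lambda/2,\infty)$. Let $\kappa>0$ be small in terms of
$\alpha$ and $m$, and put $\gamma=\kappa^{3/2}\gamma_0$ and
$\delta=\kappa^2/10$. Since $\gamma_0'^2\le C\gamma_0$, we may assume that
\[
\gamma'^2\le\gamma(1-\gamma),\qquad|\gamma'|\le\kappa/2 .
\]
Choose a fine net $\xi_0,\dots,\xi_d$ in $P$ containing $Q$, and regard $Q$ as
a set of indices. Let two indices outside $Q$ carry the same point. Put
$b_i=\beta(\dist(\cdot,\xi_i))$. For small $\ve>0$ let
\[
Z=\{\hat w=(w,\bar w)\in(0,\infty)^{2d+2}\mid w_i\bar w_i=\ve^2,\ |\hat w|=1\}.
\]
The map $\hat w\mapsto w-\bar w$ is a diffeomorphism of $Z$ onto the sphere of
radius $(1-2(d+1)\ve^2)^{1/2}\in(\frac12,1)$. It does not decrease lengths,
since $dw_i\,d\bar w_i\le0$. We then project from the origin onto the unit
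sphere with centre $\kappa\mathbf1_Q$, where $\mathbf1_Q$ is the indicator
vector of $Q$. This last sphere is our $S^d$. Its reflection is the exchange of
the two repeated indices.

On $Z$ put $A=|w|^2$, $\mu_i=w_i^2/A$ and $q=\sum_{i\in Q}\mu_i$, and regard
$\mu$ as a measure on the net. On the open set where $\max b_\mu>0$, Lemma
\ref{bary} gives a unique maximum point $\xi$, which depends smoothly on
$\hat w$. Define
\[
F=A\,b_\mu(\xi),\qquad H=(1-\gamma(q))F,\qquad
\vt_0=\tfrac12\arcsin H,\qquad\vt=(1+\kappa^2)\vt_0,
\]
and let $T=\{\vt\ge\delta\}=\{H\ge H_0\}$. The constant $H_0>0$ depends only on
$\kappa$.

\emph{Step 2: the inequality.} Let $B=-\Hess(\sum w_i^2b_i)$ at $\xi$, so that
$B\ge Fg_P$. We differentiate the definition of $H$ and the equation
$\sum w_i^2\nabla b_i(\xi)=0$. Using $\sum\hat w_i\,d\hat w_i=0$, we get
\[
\bigl(dH,\,(1-\gamma)B\,d\xi\bigr)=2\sum\hat w_i\,d\hat w_i\,U_i .
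\]
Here $U_i=(1-\gamma)(-F,0)$ for the barred coordinates, and
\[
U_i=(1-\gamma)(b_i-F,\nabla b_i)+|\gamma'|\tfrac FA\,(\mathbf1_Q(i)-q,\,0)
\]
for the others. We have $F\le A\le1$ and
$\sum w_i^2(b_i-F)(\mathbf1_Q(i)-q)\le qA(1-F)$. Therefore
\begin{align*}
\sum\hat w_i^2|U_i|^2
&\le(1-\gamma)^2(A-F^2)+2|\gamma'|qA(1-F)+\gamma'^2A\\
&\le\Lambda\,(1-H^2),\qquad\text{where }\Lambda:=A(1-\gamma+\kappa q).
\end{align*}
By the Cauchy--Schwarz inequality,
$dH^2+H^2|d\xi|^2\le4\Lambda(1-H^2)|d\hat w|^2$. Since
$\tan2\vt_0\ge2\vt_0$, it follows that
\begin{equation}\label{lip}
d\vt_0^2+\vt_0^2|d\xi|^2\le\Lambda\,|d\hat w|^2 .
\end{equation}

Let $x$ be the unit vector in the direction of $w-\bar w$, and let $Rx$ be the
corresponding point of $S^d$. Then $\can\ge R^2|d\hat w|^2$, and
\[
R^2\ge1+2\kappa\langle x,\mathbf1_Q\rangle-2m\kappa^2,\qquad
\langle x,\mathbf1_Q\rangle\ge Aq-2\sqrt{m(1-A)} .
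\]
Since $\gamma(q)+\kappa q\ge\gamma(0)=\kappa^{3/2}$, we obtain for small
$\kappa$
\begin{align*}
R^2-\Lambda&\ge(1-A)-4\kappa\sqrt{m(1-A)}+A(\gamma+\kappa q)-2m\kappa^2\\
&\ge\tfrac12(1-A)+A\kappa^{3/2}-10m\kappa^2\ \ge\ \tfrac12\kappa^{3/2}.
\end{align*}
As $\Lambda\le2$, this gives $R^2\ge(1+\kappa^2)^3\Lambda$. Now \eqref{cone}
follows from \eqref{lip}.

\emph{Step 3: the height of the fibres.} For every $\xi$, the convex hull of
the vectors $\nabla b_i(\xi)$ contains the ball of radius $1/2$. Hence any
probability measure balanced at $\xi$ can be approximated by a measure $\mu$ on
the net which is balanced at $\xi$: move its mass to nearest net points and mix
in a small correction. The error tends to zero uniformly as the net gets finer.
We may take all $\mu_i$ bounded below by a positive constant depending only on
the net. Such a $\mu$ comes from a point of $Z$ with $A\to1$ as $\ve\to0$.

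If $\dist(\xi,Q)\ge1$, we approximate the Dirac measure at $\xi$. This gives
$H\ge1-\kappa^{3/2}-o(1)$. Here $o(1)$ is made small by choosing $\beta$, the
net and $\ve$, in this order.

If $\xi$ has distance $t<1$ from a point $\xi'\in Q$, we prolong the geodesic
from $\xi'$ through $\xi$ by the length $t'\le t$ given by
$(1-\lambda)\sin t'=\lambda\sin t$. Put mass $\lambda$ at $\xi'$ and mass
$1-\lambda$ at the other end. This measure is balanced at $\xi$, and its
approximations have $\gamma(q)=0$. Hence
\[
1-H^2=2\lambda(1-\lambda)(1-\cos(t+t'))+o(1)\le4\lambda t^2+o(1).
\]
In both cases the fibre over $\xi$ contains a point with
$\vt_0\ge\frac\pi4-\frac\alpha2\min\{1,\dist(\xi,Q)\}-\delta$. So the maximum
$\vt_1(\xi)$ of $\vt$ on the fibre satisfies the required bound.

\emph{Step 4: the fibres are discs.} In the coordinates $(\mu,A)$, the manifold
$Z$ is the boundary of the strongly convex body
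\[
\mathcal K=\{(\mu,A)\mid\ve^4\textstyle\sum\mu_i^{-1}\le A(1-A)\}.
\]
The condition of being balanced at $\xi$ defines an affine subspace $L_\xi$. By
Step 3 it has codimension $\dim P$ and meets the interior of $\mathcal K$.
Hence it is transversal to $Z$, and $\xi:T\to P$ is a submersion. By Lemma
\ref{bary}, the fibre is the part of $L_\xi\cap\partial\mathcal K$ where
$A(1-\gamma(q))b_\mu(\xi)\ge H_0$. The logarithm of this function is concave on
$L_\xi$, and it increases with $A$.

Consider a critical point of $H$ on the fibre. If the gradient of $H$ in
$L_\xi$ points out of $\mathcal K$, the point is the unique maximum on
$L_\xi\cap\mathcal K$, and it is non-degenerate.

Suppose that the gradient points inwards. Then $H_0\le A<1/2$. Take a balanced
$\mu'$ as in Step 3 with $b_{\mu'}(\xi)\le0$, by approximating a Dirac measure
far from $\xi$. For small $\ve$ the point $(\mu',A)$ is interior to
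$\mathcal K$. But the derivative of $\log H$ towards it is at most
$-1+2|\gamma'|<0$, a contradiction.

So the only critical point on each fibre is a non-degenerate maximum. By
uniqueness it lies on the equator. The equivariant Morse lemma with parameters
and a fibrewise gradient flow now identify $T$ with a tube on which $\vt$ has
the stated form.
\end{proof}

\section{The Construction of a Ball}

A \emph{system of branches} on a compact manifold $Y$ is a local diffeomorphism
$\pi:U\to Y$ with a smooth function $h:U\to\R$ such that, after adding a
constant to $h$, the set $\{h\ge0\}$ is compact and $\pi(\{h>0\})=Y$. A point
$b\in\pi^{-1}(z)$ defines the germ $h_b$ of a function at $z$, called a
\emph{branch}. It is \emph{maximal} if $h_b(z)$ is the largest value over $z$.

The system is \emph{simple} if, at each point, the differences between one
maximal branch and the other maximal ones have independent differentials. At
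boundary points we require this for their restrictions to $\partial Y$. By
compactness the same then holds for all branches within a fixed small amount of
the maximum, which we call \emph{nearly maximal}. A partition of unity
therefore gives vector fields along which their differences have prescribed
derivatives.

A \emph{cell} is a component of the set of maximal branches. A \emph{wall} is a
component of the set of ordered pairs of distinct maximal branches over a
common point. For a simple system these are compact manifolds with corners.

\begin{lemma}\label{thick}
There is a compact domain $N\subset\R^n$, $n\ge7$, which is simple homotopy
equivalent to $V$ and carries a simple system with exactly one cell. The cell
and all walls are contractible, and over some interior point $z_0$ there is
only one branch.
\end{lemma}

\begin{proof}
Triangulate $V$, identify all vertices, and attach a dunce hat along each edge
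of a maximal tree. This gives a $\Delta$-complex $K$ with one vertex $z_0$.
Collapsing the contractible union of the dunce hats gives $V$ modulo the tree.
So $K$ is simple homotopy equivalent to $V$.

The germs of the positive barycentric coordinates of $K$ form a space which is
locally homeomorphic to $K$. We keep the germs with values above
$1/(2\dim K+2)$. There is one cell, which is a cone with apex $z_0$. The walls
are cones with apices at the midpoints of the oriented edges.

Embed a simplicial subdivision of $K$ as a subcomplex of a simplex in $\R^n$.
Pull back the space of germs by a piecewise linear retraction of a
neighbourhood of $K$; this defines $U$. Each germ is locally the restriction of
an affine function on $\R^n$. We patch these extensions by a semialgebraic
$C^2$ partition of unity and obtain $h$. The differences of the maximal
branches are independent along the simplices of $K$, hence near $K$.

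Let $f\ge0$ be a proper semialgebraic $C^2$ function with zero set $K$, and put
$N=\{f\le\ve\}$. For small $\ve$, the boundary of $N$ is transversal to all
strata, because $f$ has finitely many critical values on each. By the
triangulability of semialgebraic functions \cite{Sh}, $N$ is a regular
neighbourhood of $K$, and the cell and the walls deformation retract to their
parts over $K$ (compare \cite{Du}). Finally we approximate $h$ and $N$ by smooth
data. By transversality this does not change the topology.
\end{proof}

Choose a smooth map $b\mapsto v_b$ from $U$ to the unit sphere of some $\R^I$
such that $v_b\perp v_{b'}$ for distinct branches over the same point. For
instance, shrink $U$ to a neighbourhood of $\{h\ge0\}$ and take $v=(\chi_i)$,
where $\sum\chi_i^2=1$ and $\pi$ is injective on each support. We add two
\emph{spare} coordinates to $\R^I$, on which every $v_b$ vanishes. Put
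$x_b=\langle x,v_b\rangle$ for $x\in\R^I$.

Let $\psi:N\to[0,\rho^2]$ be a defining function of $\partial N$, with $\rho$
small. We take it constant outside a thin collar, and a function of the collar
coordinate inside. For a nearly maximal $b$ there is a vector field $\zeta_b$,
defined on the corresponding open subset of $U$, such that
\[
\zeta_b\psi=0,\qquad\zeta_b(h_b-h_{b'})=1\quad
\text{for all other nearly maximal }b' .
\]
We lift it to $N\times\R^I$ by a metric connection for which the nearly maximal
$v_{b'}$ are parallel. The lift preserves $|x|$ and these $x_{b'}$.

Let $E\to N$ be a Euclidean vector bundle stably isomorphic to the pull-back of
$TV$. For a large integer $j$ define the closed manifolds
\[
M=\{(z,x,x')\mid x\in\R^I,\ x'\in E_z\oplus\R^j,\ |x|^2+|x'|^2=\psi(z)\}
\]
and $M_0=M\cap\{x'=0\}$. Put $d=\dim M-1$. Let $\iota$ be the reflection in the
last coordinate, and let $W$ be the half of $M$ where this coordinate is
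non-negative.

The half $W$ is a disc bundle over $N$ with rounded corners. By Mazur's theorem
\cite{Mz,Wa}, compact manifolds related by a stably tangential simple homotopy
equivalence become diffeomorphic after multiplication by discs of large
dimension. Hence, for large $j$ and $k=d+1-\dim V$,
\begin{equation}\label{diffeo}
W\cong V\times D^k,\qquad\Int W\cong\Int V\times\R^k,\qquad
M\cong\partial(V\times D^{k+1}).
\end{equation}

On $M$ we use the branches $a=(b,\pm)$, with $\ell_a=h_b\pm x_b$. We write
$\bar a$ for $a$ with the opposite sign. There are two cells, one for each
sign. A wall is called \emph{proper} if its pairs are not of the form
$(a,\bar a)$.

\begin{lemma}\label{walls}
This system is simple on $M_0$, on $\partial W$ and on $M$. The cells and the
proper walls of $M_0$ are contractible, and these walls have simply connected
boundaries.
\end{lemma}

\begin{proof}
The differences of the maximal $\ell_a$ are independent on $N\times\R^I$ and on
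$\partial N\times\R^I$. This settles the points with $x'\ne0$ and those with
$x=x'=0$. At the other points of $M_0$, consider the vector
$x-\sum|x_b|\zeta_b$, summed over the $b$ which occur in maximal branches. It
annihilates the differences and is transversal to $M_0$. This proves
simplicity.

By symmetry it suffices to treat a wall with pairs $((b,+),(b',+))$. Flow along
$\zeta_b$ for time $x_b$ and along $\zeta_{b'}$ for time $x_{b'}$. This
identifies the wall with a component of the set
\[
|x|^2=\psi,\quad x_b,x_{b'}\ge0,\quad
h_b=h_{b'}\ge h_{b''}+|x_{b''}|\ \text{ for all other }b''.
\]
Now forget $x_b$, $x_{b'}$ and the two spare coordinates. The image retracts
linearly to a wall of $N$, so it is contractible. The fibres are $3$-discs or
points. On the boundary of the wall the fibres are $2$-spheres, $3$-discs or
points. The assertions follow from Smale's Vietoris theorem \cite{Sm}. For a
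cell the same argument applies with $b$ alone.
\end{proof}

We use the regularized maximum (see \cite[I.5.18]{De}). Thus $\mx(t_a)$ is the
expectation of $\max_a(t_a+\eta\xi_a)$, where the $\xi_a$ are independent and
have a common smooth even density which is positive exactly on $(-1/2,1/2)$.
This function is smooth and convex. Its partial derivative in $t_a$ is the
probability that $a$ gives the maximum. This weight vanishes exactly when
$t_a\le\max t-\eta$. It increases with $t_a$, with positive derivative while it
lies in $(0,1)$, and it does not increase with the other variables. Every
probability vector occurs as the gradient at a point whose entries are within
$\eta$ of each other.

Fix a small $\eta$. On the cell of a branch $a=(b,\pm)$ put $u_c=\ell_c-\ell_a$
and
\[
u_*=\mx(u_c)_{c\ne a,\bar a},\qquad\Phi=\mx(u_{\bar a},u_*),\qquad
\Omega_\pm=\{\Phi\le-2\eta\}.
\]
Here $u_*=-\infty$ if there is no further branch. The domain $\Omega_\pm$ is
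the cell, slightly shrunk and with its corners rounded.

Each $\Omega_\pm$ is $\iota$-equivariantly a ball with a linear reflection.
Indeed, rotating $x'$ into the direction $\pm v_b$ decreases $\Phi$. This
identifies $\Omega_\pm$ with $\{(q,x')\mid|x'|^2\le f(q)\}$, where $q$ ranges
over the contractible manifold $\Omega_\pm\cap M_0$ and $f$ is a defining
function of its boundary. The fixed set of $\iota$ is then a ball by the
h-cobordism theorem, and the claim follows.

Join $\Omega_+$ to $\Omega_-$ by a thin invariant \emph{neck} around a short
arc in $\partial W$ which lies over $z_0$ and crosses the wall $x_b=0$ at
$x=0$. The result $\Omega$ is again a ball with a linear reflection. Put
$\Sigma=\partial\Omega$.

For $\sigma\in[0,1)$, assign unit vectors $e_c$ to the branches over a point, so
that $\langle e_c,e_{\bar c}\rangle=\sigma-1$ and all other pairs are
orthogonal. They are linearly independent if $\sigma>0$. On
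$\partial\Omega_\pm$ define
\begin{equation}\label{gauss}
\omega_c=\frac{\partial\Phi}{\partial u_c},\qquad
\nu=\frac{\sum\omega_ce_c-e_a}{|\sum\omega_ce_c-e_a|},\qquad
\III_\sigma=|d\nu|^2 .
\end{equation}
The form $\III_\sigma$ vanishes near the neck, and we extend it by zero to
$\Sigma$. In Section \ref{metrics} it will be the third fundamental form.

\begin{proposition}\label{dom}
For every large $j$ there are $\sigma>0$ and an equivariant diffeomorphism
$\Omega\cong D^{d+1}$ under which $\III_\sigma<\can$ on $\Sigma\cong S^d$.
\end{proposition}

\begin{proof}
By continuity it suffices to treat $\sigma=0$. Let $P=\Sigma\cap M_0$. Note
that $P$ does not depend on $j$.

\emph{Step 1: a tube in $\Sigma$.} Put $\varphi=u_{\bar a}-u_*$ and
$\lambda=\partial\Phi/\partial u_*$. Then $\lambda$ is a function of $\varphi$.
It equals $1$ for $\varphi\le-\eta$ and $0$ for $\varphi\ge\eta$, and has
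negative derivative in between. Put $X=\sum(\partial u_*/\partial u_c)e_c$. Then
$X\perp e_a$, $|X|\le1$, and $\nu$ is the direction of
$-e_a+\frac\lambda{2-\lambda}X$.

Let $n(X)\ge|X|$ be a smooth positive function, equal to $|X|$ for $|X|\ge1/2$
and at most $1/2$ otherwise. Put
\[
\theta=\arctan\frac{\lambda\,n(X)}{2-\lambda}\in[0,\tfrac\pi4].
\]
Then $\nu$ is a smooth function of $(\theta,X)$ with
$|\partial_\theta\nu|\le1$. Therefore $\III_0=0$ where $\lambda=0$, and
\begin{equation}\label{III}
\III_0\le(|d\theta|+C|dX|)^2,\qquad
\III_0\le d\theta^2+4\theta^2|dX|^2\ \text{ where }|X|\ge\tfrac12 .
\end{equation}

Let $B$ be the disjoint union, over the two signs, of the sets
$\{(b,x)\mid\Phi=-2\eta,\ |x|^2\le\psi\}$. It is a compact manifold with
boundary $P$. The field $Z_1=(1-\frac\lambda2)\zeta_b\mp\frac\lambda2v_b$
satisfies $Z_1u_{\bar a}=\lambda$, and $Z_1u_c=\lambda-1$ for the other
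relevant $c$. So it is tangent to $B$, preserves $X$, satisfies
$Z_1\varphi=1$, and does not decrease $\psi-|x|^2$. By simplicity on $M_0$,
there is also a field $Z_2$ near $P$ which preserves all nearly maximal $u_c$
and strictly increases $\psi-|x|^2$.

Put $Z=\chi_1Z_1+\chi_2Z_2$ with non-negative cut-off functions chosen as
follows. The function $\chi_2$ is supported near $P$ and equals $1$ where
$\psi-|x|^2\le2s_0$, for a small $s_0$. The function $\chi_1$ is positive
exactly where $\psi-|x|^2>s_0$ and $\varphi<3\eta$.

On $\{\varphi\le2\eta\}$ the function $\varphi+\psi-|x|^2$ increases along $Z$
at a definite rate, and $\varphi$ does not decrease. So the flow from $P$ for a
long time gives a collar $P\times[0,1]\ni(\xi,s)$ which contains
$\{\varphi\le\eta\}$ away from its inner end. It misses the neck, where $Z=0$.
On the support of $\lambda$ the vector $X$ depends only on $\xi$. Moreover
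$\partial_s\theta\le0$, and $\theta$ equals $\theta_0:=\theta|_P$ for small
$s$. If $\partial_s\theta=0$, then $\lambda\in\{0,1\}$ or
$\psi-|x|^2\le s_0$. Hence
\begin{equation}\label{plateau}
\partial_s\theta=0\quad\Longrightarrow\quad d_\xi\theta=0,\ \text{ or }\
\theta=\theta_0\text{ and }d_\xi\theta=d\theta_0 .
\end{equation}
The preimage $T_\Sigma\subset\Sigma$ of the collar is a tube around $P$, with
fibre coordinate $\sqrt s\,x'/|x'|$. Outside it, $\III_0=0$.

\emph{Step 2: a metric on $P$.} We have $\theta_0=\pi/4$ only where
$\omega_c=1$ for some $c\ne\bar a$. Let $D$ be a component of the subset of $P$
where $\omega_c\ge3/4$ for some $c\ne\bar a$, and put $f=1-\omega_c$ on it.
Directly from the definitions,
\begin{equation}\label{tip}
|X|\ge\tfrac12,\qquad\tfrac14\le\theta_0\le\tfrac\pi4-\tfrac f4
\qquad\text{on }D .
\end{equation}
Let $\partial$ be a vector field on $P$ near $D$ which raises $u_c$ at unit rate
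relative to all other nearly maximal $u_{c'}$. Both factors of
$\omega_c=\lambda\,\partial u_*/\partial u_c$ are at least $3/4$ and are
non-decreasing along $\partial$. The other weights in $u_*$ are non-increasing.
Hence $\partial f<0$ where $f>0$, and
\begin{equation}\label{ray}
|\partial X|\le3|\partial f|,\qquad|\partial\theta_0|\le3|\partial f| .
\end{equation}

The domain $D$ is a proper wall of $M_0$ with rounded corners. By Lemma
\ref{walls} and the h-cobordism theorem it is a disc. The flow lines of
$\partial$ from its boundary reach the interior of $\{f=0\}$. So $D$ has polar
coordinates, centred in this interior, whose rays are flow lines wherever
$f>0$. We may assume that the radial coordinate $r_0\in[0,1]$ equals $4f$ where
$f\ge1/8$.

Let $Q$ be the set of the centres of these discs. Choose $\alpha\le1/400$ so
that $\theta_0\le\pi/4-\alpha$ outside the discs. Let $\delta$ be given by
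Lemma \ref{tube} for $\alpha$ and $m=\max\{1,\#Q\}$. On each $D$ put
\[
r=100f+\delta r_0+\chi(r_0),\qquad g_P=dr^2+J(r)^2\can .
\]
Here $J$ is convex, $J(r)=r$ near $0$, and $J(r)=\Lambda(r-r_1)$ for
$r\ge2r_1$. The constant $r_1>0$ is so small that $f=0$ for $r\le2r_1$. The
function $\chi$ is non-decreasing, vanishes for $r_0\le1/2$, and makes
$r-r_1=Rr_0$ for $r_0\ge3/4$.

By \eqref{ray}, the $r$-derivatives of $X$ and $\theta_0$ have norm at most
$3/100$. Their angular derivatives are bounded independently of $\Lambda$ and
$R$. So we can fix $\Lambda$ such that
\begin{equation}\label{small}
|dX|_{g_P},\ |d\theta_0|_{g_P}\le1/20\quad\text{on the discs.}
\end{equation}
For $r_0\ge3/4$ the metric is $R^2$ times a fixed one, and we extend it in this
form over the rest of $P$. Each disc is a ball in a Hadamard manifold. For
large $R$, every ball of radius $10$ lies in a disc or in the scaled part, so
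\eqref{large} holds. Outside the discs, $dX$ and $d_\xi\theta$ have norm
$O(1/R)$.

\emph{Step 3: matching the tubes.} For large $j$, Lemma \ref{tube} gives
$T\subset S^d$ and $\vt_1$. On the discs $\min\{1,r\}\le100f+\delta$. So
\eqref{tip} and the choice of $\alpha$ give $\vt_1>\theta_0+2\delta$ on all of
$P$.

Let $\chi_0(s)$ be non-increasing, with $\chi_0(0)=1$ and with support in an
initial interval on which $\theta=\theta_0$. For $0<\ve<\delta$ define on
$T_\Sigma$
\[
\vt=\theta+\delta+\ve(1-s)+(\vt_1-\theta_0-\delta-\ve)\chi_0(s).
\]
This function decreases from $\vt_1$ to $\delta$, with $\partial_s\vt<0$. After
a radial change of the fibre coordinate it has the form in Lemma \ref{tube}.

For large $d$, any two embeddings of $P$ in the equator are isotopic. Tubular
neighbourhoods are equivariantly unique up to isotopy and linear isometry
\cite[Chapter VI]{Br}. So there is an equivariant diffeomorphism
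$\Omega\cong D^{d+1}$ which carries $(T_\Sigma,\xi,\vt)$ to $(T,\xi,\vt)$.

Put $\tau=|\partial_s\theta|/(|\partial_s\theta|+\ve)$. Then
$d\theta=\tau\,d\vt+(1-\tau)d_\xi\theta$, and so
\[
d\theta^2\le d\vt^2+(1-\tau)(d_\xi\theta)^2 .
\]
As $\ve\to0$, the factor $1-\tau$ tends to zero uniformly outside any
neighbourhood of $\{\partial_s\theta=0\}$. By \eqref{plateau}, \eqref{tip} and
\eqref{small}, the last term is therefore at most $(\theta^2/25+o(1))g_P$ over
the discs. Elsewhere it is $O(R^{-2})g_P$. Since $\vt\ge\theta+\delta$, we
conclude from \eqref{III}, for $R$ large and then $\ve$ small, that
\[
\III_0\le(1+\delta/2)(d\vt^2+\vt^2\xi^*g_P).
\]
By \eqref{cone} this is less than $\can$.
\end{proof}

\section{The Construction of the Metrics}\label{metrics}

Fix $j$ and $\sigma$ as in Proposition \ref{dom}. We may still decrease $\eta$.
Indeed, take an invariant vector field along which the difference of any two
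nearly maximal branches has derivative equal to minus itself. Its flow for time
$t$ replaces $\eta$ by $e^{-t}\eta$ and preserves the weights $\omega_c$.

For a set $\mathcal J$ of branches over a point, let $E_{\mathcal J}$ be the
Euclidean space spanned by the vectors $e_a-e_c$ with $a,c\in\mathcal J$. Define
a local map $L$ to $E_{\mathcal J}$ by
$\langle L,e_a-e_c\rangle=\ell_a-\ell_c$.

\begin{lemma}\label{g0}
There is an invariant metric $g_0$ on $M$, a product near $\partial W$, with
the following property. Near each point, with $\mathcal J$ its set of maximal
branches, $g_0$ is a Riemannian product $|dL|^2+g_2$.
\end{lemma}

\begin{proof}
The condition says that the differences $\ell_a-\ell_c$ have parallel gradients
with the inner products of the $e_a-e_c$. It passes to subsets of $\mathcal J$,
so it is an open condition on the point. Along $\partial W$ we add the last
coordinate to the list of functions, and require its gradient to be a parallel
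unit vector orthogonal to the others. By Lemma \ref{walls} the listed functions
are independent.

We proceed by induction over the strata, beginning with the deepest. Each
stratum has an invariant tubular neighbourhood in which the listed functions
are the normal coordinates. It can be chosen to extend the product structure
already given near the deeper strata. We extend the metric of the stratum in
any invariant way and take the product.
\end{proof}

We use the freedom in the last step at the point where the neck crosses the
wall. We let this point lie in a small invariant disc $H$ of the wall which
consists of a cap and a cylinder $[0,2]\times S^{d-1}$. Here $S^{d-1}$ has an
invariant metric of non-negative curvature which is a product near its equator.

Let $y_a=\partial\mx(\ell)/\partial\ell_a$. For $\ve>0$ define on $M$
\[
g=\ve^2g_0+2\ve\sum d\ell_a\,dy_a+\Bigl|\sum dy_a\,e_a\Bigr|^2 .
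\]
The middle term is non-negative by convexity, so $g$ is a Riemannian metric. It
is invariant and is a product near $\partial W$. Near $\Omega_\pm$ it equals
$\ve^2g_0$.

\begin{lemma}\label{flat}
Let $\eta$ and then $\ve$ be small. Then $\partial\Omega_\pm$ is convex, and
its three fundamental forms are $O(\ve^2)$, $O(\ve)$ and $\III_\sigma$. There
are a constant $c_0>0$ and a smooth function $T\ge1$ on $\partial\Omega_\pm$
such that the outward normal geodesic from any point $q$
\begin{enumerate}
\item[\rm(i)] is tangent to a flat local factor up to time $T(q)$,
\item[\rm(ii)] does not meet $\Omega_+\cup\Omega_-$ for $0<t\le1$, and
\item[\rm(iii)] does not realize the distance from $\Omega_+\cup\Omega_-$ after
time $T(q)-c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, a $g_0$-ball of fixed radius about $q$ lies in a product chart
of Lemma \ref{g0} on which the branches outside $\mathcal J$ stay a fixed
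amount below the maximum. For small $\eta$ we have there
\[
g=|dY|^2+\ve^2g_2,\qquad Y=\ve L+\sum y_ce_c .
\]
Up to a translation, $L\mapsto Y$ is the gradient of an $\ve$-strongly convex
function. So it is a diffeomorphism of $E_{\mathcal J}$ onto the affine hull of
the $e_c$, and its inverse is $\ve^{-1}$-Lipschitz. The function $\Phi$ is
convex in $L$, with gradient $\sum\omega_ce_c-e_a$. This proves the assertions
on $\partial\Omega_\pm$.

Let $\Delta$ be the simplex spanned by $e_a$ and the $e_c$ with
$\omega_c(q)>0$. The values of the corresponding branches at $q$ are within
$5\eta$ of each other. So every point of $\Delta$ equals $\sum y_c(L')e_c$ for
some $L'$ with $|L'-L(q)|\le C\eta$. For a vertex of $\Delta$ we can choose
$L'$ in $\Omega_+\cup\Omega_-$. By the Lipschitz bound, the convex
$C\eta\ve$-neighbourhood of $\Delta+\ve L(q)$ corresponds to points with
$|L-L(q)|\le2C\eta$. It therefore lies in the flat leaf of the chart through
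$q$.

Put $e=\sum\omega_c(q)e_c$ and $T(q)=|e-e_a|$. Since
$\langle e,e_a\rangle\le0$, we have $T\ge1$. The normal geodesic is the segment
from $e_a+\ve L(q)$ to $e+\ve L(q)$, which proves (i). In the leaf,
$\Omega_+\cup\Omega_-$ consists of convex sets within $O(\ve)$ of the vertices.
The vertices are at least $\sqrt2$ apart, which proves (ii).

Finally, some vertex $e_c\ne e_a$ of $\Delta$ has
$\langle e,e_c\rangle\ge|e|^2$, so that $|e-e_c|^2\le T^2-2|e|^2$. As
$\sigma>0$, the norm $|e|$ is bounded below. So the end point is joined to
$\Omega_+\cup\Omega_-$, within the leaf, by a segment shorter than $T$ by a
fixed amount. This proves (iii).
\end{proof}

Next we open the neck. Over $H$, the region between $\Omega_-$ and $\Omega_+$
is a product $[-R,R]\times\ve H$ with $R>1/2$. Up to time $T$, normal geodesics
stay within $g_0$-distance $2C\eta$ of their initial points. So the only ones
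which meet this region are the lines $[-R,R]\times\{\mathrm{pt}\}$.

Remove the interiors of $\Omega_\pm$ and the part of the region over the cap.
Close up the new boundary $[-R,R]\times S^{d-1}$ by identifying $t$ with $-t$.
The part over the cylinder becomes
\[
S\times\ve S^{d-1},\qquad S=\bigl([-R,R]\times[-2\ve,2\ve]\bigr)/\pm1 .
\]
The surface $S$ is flat, except for a cone point of angle $\pi$. We round this
point in a very small disc, rotationally symmetrically and with non-negative
curvature.

Folding the end of a strip in half gives the same smooth manifold as rounding
its two corners. So the resulting manifold $M^\circ$ is equivariantly
diffeomorphic to $M\setminus\Int\Omega$, by a map which is the identity away
from the neck. Its boundary $\Sigma$ is totally geodesic along the neck. By
Lemma \ref{flat} we have:
\begin{itemize}
\item[$(*)$] Until after its cut point, each normal geodesic from $\Sigma$
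either is tangent to flat local factors or stays in the interior of the
non-negatively curved region $S\times\ve S^{d-1}$.
\end{itemize}

Let $r$ be the distance from $\Sigma$ and put $t_0=1/4$. Convexity, (i) and
(ii) show that $\{r=t_0\}$ is an embedded parallel hypersurface. Its principal
curvatures have the form $\kappa/(1+t_0\kappa)<1/t_0$ with $\kappa\ge0$. Its
metric is $t_0^2\III_\sigma+O(\ve)$. By Proposition \ref{dom}, the manifold
$\{r\ge t_0\}$ satisfies the boundary assumptions of Lemma \ref{fill} when
$\ve$ is small.

\bigskip\noindent
{\bf The proof of Theorem \ref{main} (B):}
It remains to make the curvature in $(*)$ positive. We first find a smooth
function $F$ on $\{r\ge t_0\}$ such that
\begin{equation}\label{trace}
\tr_\Pi\Hess F>0
\end{equation}
for every plane $\Pi$ tangent to a minimal geodesic from $\Sigma$.

Consider the manifold before the neck is opened, with $r$ the distance from
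$\Omega_+\cup\Omega_-$. The normal exponential map is a local diffeomorphism
for $t<T(q)$. Let $\chi\ge0$ be a cut-off function which vanishes below $c_0/4$
and equals $1$ above $c_0/2$. Put
\[
F(x)=\sum_{\exp(t\nu(q))=x,\ t>0}\chi(T(q)-t)\,e^{-\beta t}.
\]
The number of terms is bounded, and $t\ge r(x)$ in each. The part of order
$\beta^2$ in the Hessian of each term is non-negative. Using the term of the
given minimal geodesic, we get
$\tr_\Pi\Hess F\ge(\beta^2-C\beta)e^{-\beta r(x)}$. This is positive for a large
constant $\beta$.

Over $H$, the function $F$ is an even function of $t\in[-R,R]$ with
$F''(0)>0$. So it descends to the flat cone $S$. We adapt it to the rounding in
three steps.
\begin{enumerate}
\item Add a small multiple of a cut-off of the square of the second coordinate
of $S$. This keeps \eqref{trace}, and it makes $F$ strongly convex on a
neighbourhood $O\subset S$ of the tip.
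\item Within $O$, take the regularized maximum of $F$ and
$F(0)+c_1+c_2\varrho^2$. Here $\varrho$ is the distance from the tip, and
$c_1,c_2>0$ are small. Now $F$ is radial near the tip and still strongly convex
on $O$.
\item Round the tip inside the radial part, by a metric
$d\varrho^2+J(\varrho)^2d\phi^2$ with $J'>0\ge J''$. There, replace $F$ by the
matching affine function of $\int J\,d\varrho$. The Hessian of this integral is
$J'$ times the metric.
\end{enumerate}
If the rounded disc is small enough, the geodesics which meet it cease to
minimize inside $O$. They are tangent to $S$, so \eqref{trace} holds for them
as well.

Now put $g_s=e^{-2sF}g$ on $\{r\ge t_0\}$, with $s>0$ small. Then
\[
e^{-2sF}K_{g_s}(\Pi)=K_g(\Pi)+s\tr_\Pi\Hess F+O(s^2).
\]
A $g_s$-minimal geodesic from the boundary is $O(s)$-close in $C^1$ to the
$g$-normal geodesic with the same initial point. Its length exceeds the cut
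time of the latter by at most $o(1)$.

Let $\Pi$ be tangent to it. By $(*)$, either $K_g(\Pi)\ge0$, or $\Pi$ contains
a unit vector within $O(s)$ of a flat factor. In the second case
$K_g(\Pi)=O(s^2)$. By \eqref{trace} and compactness, $K_{g_s}(\Pi)>0$ for small
$s$.

The boundary assumptions of Lemma \ref{fill} are open, so the lemma applies to
$g_s$. The identification $\Sigma\cong S^d$ extends over $\Omega$, so the
filled manifold is $M$. By \eqref{diffeo}, this proves (B). \qed

\bigskip\noindent
{\bf The proof of Theorem \ref{main} (A):}
We return to the metric $g$ on $M^\circ$. Extend it over $\Omega$ as $\ve^2$
times a fixed invariant metric which is a product near $\partial W$. Attach the
Riemannian product $\partial W\times[0,\infty)$ to $W$. This gives a smooth
complete manifold diffeomorphic to $\Int W$. Let $\tau$ be the distance from
$W$. Extend $r$ by zero on $\Omega$, and independently of $\tau$ over the
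product.

Take a convex curve in the $(r,\tau)$-quadrant which agrees with
$\{r=c_1\ve\}$ near $\tau=0$ and with $\{\tau=c_1\ve\}$ near $r=0$, where $c_1$
is small. Between these two straight parts, let the angle $\beta$ of its normal
increase from $0$ to $\pi/2$ with positive derivative. The preimage of the
curve is a smooth convex hypersurface $\Sigma^+$ which bounds a ball.

The normal geodesics of $\Sigma^+$ are of three kinds: those of $\Sigma$ in
$W$, products of those in $\partial W$ with lines, and $\tau$-lines. Each flat
leaf and each copy of $S$ used above lies either in $\partial W$ or on one side
of it. So the shortcuts used for $(*)$ remain available, and minimal geodesics
from $\Sigma^+$ have non-negative radial curvature.

The first two fundamental forms of $\Sigma^+$ tend to zero with $\ve$. Let
$\III'$ be the restriction of $\III_\sigma$ to $\Sigma\cap\partial W$. The third
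fundamental form $\III^+$ equals
\[
\III_\sigma\ \text{ in }W,\qquad
d\beta^2+\cos^2\!\beta\;\III'\ \text{ over the curve},\qquad
0\ \text{ on the top}.
\]
It suffices to identify $\Sigma^+$ with $S^d$ so that $\III^+<\can$.

Proposition \ref{dom} identifies the first part with the southern hemisphere,
with $\III_\sigma\le(1-\kappa)^2\can$ for some $\kappa>0$. By symmetry, the
collar lines of $\partial W$ are orthogonal to the equator. After a $C^1$-small
change we may assume that they are meridians near it.

The rest of $\Sigma^+$ is a collar attached to the ball
$\Omega\cap\partial W$. Let $0<\kappa'\ll\kappa$. We identify this part with the
northern hemisphere in such a way that $\beta$ is a function of the latitude
$l$, with $\beta'\le1+\kappa'$ and $\cos\beta\le(1+\kappa')\cos l$. There we
have
\[
\III^+\le(1+\kappa')^2dl^2+(1-\kappa/2)^2\cos^2l\;g_{S^{d-1}} .
\]
Finally, compose with a rotationally symmetric diffeomorphism of $S^d$ which is
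$O(\kappa')$-close to the identity in $C^1$, and which multiplies the distance
from the north pole by $1+2\kappa'$ on the northern hemisphere. Then
$\III^+<\can$ everywhere.

All these identifications extend over the ball. For small $\ve$, Lemma
\ref{fill} applies to the exterior of the parallel hypersurface at distance
$t_0$ from $\Sigma^+$. It gives a complete metric of non-negative radial
curvature on $\Int W\cong\Int V\times\R^k$. \qed

\end{document}
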